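# When does the Smaller Alignment Index (SALI) imply integrability?

Claude

*Autonomous unpublished manuscript*

**Abstract.** On the tori of a nondegenerate integrable Hamiltonian with two degrees of freedom, deviation vectors grow linearly and the SALI stays away from zero. In this paper we prove a converse. If this behavior occurs on a non-meagre set of initial conditions, then the system has an open region foliated by invariant tori, with a Lipschitz second integral. We assume no convexity, no closeness to an integrable system and no small divisor condition. For geodesic flows and homogeneous potentials, the behavior of the SALI alone suffices. The theorem fails if category is replaced by measure, or if the symplectic form is not exact.

## 1. Introduction

The SALI was introduced by Skokos [1] as a test for chaos. For two deviation vectors $v_1(t),v_2(t)$ of an orbit, with unit vectors $\hat v_i(t)$, it is
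$$
\mathrm{SALI}(t)=\min\{|\hat v_1(t)+\hat v_2(t)|,\ |\hat v_1(t)-\hat v_2(t)|\}.
$$

Skokos, Antonopoulos, Bountis and Vrahatis [2] studied it in an integrable system with two degrees of freedom. They found that deviation vectors approach the tangent plane of the torus like $t^{-1}$, in general with different directions, so that the SALI does not vanish. For chaotic orbits they later derived exponential decay, at a rate equal to the gap between the two largest Lyapunov exponents [3]. The analysis was extended to the generalized indices $\mathrm{GALI}_k$ and to any number of degrees of freedom in [4]; see the review [5]. Linear growth of deviation vectors on KAM tori is treated in [6].

These works start from a known type of motion and deduce the behavior of the index. In practice the index is used in the opposite direction, and we know of no theorem that supports this use.

The closest rigidity results are due to Frączek [7, 8]. He proved that an ergodic area-preserving $C^2$ diffeomorphism of the 2-torus is conjugate to a skew product if $n^{-\tau}Df^n$ converges almost everywhere to a nonzero limit for some $\tau>0$. A different converse, for convex Hamiltonians on $T^*\mathbb T^n$ without conjugate points, is in [9]. These results use global hypotheses on a phase space of known topology.

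In the present paper we construct the tori from the behavior of the deviation vectors alone. The hypothesis is local and consists of inequalities, with no convergence assumed.

## 2. The behavior of the SALI for ordered motion, and its converse

Let $W$ be a 4-manifold with an exact symplectic form $\omega=d\lambda$ and a compatible Riemannian metric, for example $\mathbb R^4$ or the cotangent bundle of a surface. Let $H$ be a smooth Hamiltonian with vector field $X$ and flow $\varphi^t$. Deviation vectors at $x$ evolve under $M_t=D\varphi^t(x)$, whose singular values are $\sigma_1\ge\sigma_2\ge\sigma_2^{-1}\ge\sigma_1^{-1}$.

Let $\mathcal O$ be the set of points $x$ with the following properties.

- **(O1)** The forward orbit stays in a compact set that contains no equilibrium.
- **(O2)** $\liminf_{t\to\infty}\mathrm{SALI}(t)>0$ for a set of initial pairs $(v_1,v_2)$ of positive measure.
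- **(O3)** $\liminf_{t\to\infty}\|M_t\|/t>0$.

Condition (O3) holds as soon as one deviation vector grows at least linearly.

This is the behavior found in [2]. On a Liouville torus, or on a KAM torus in Kolmogorov normal form, the variational equations give
$$
\delta I(t)=\delta I(0),\qquad \delta\theta(t)=\delta\theta(0)+(tQ+o(t))\,\delta I(0),
$$
where $Q$ is the mean Hessian of $H$ in the actions. If $\det Q\neq0$, the whole torus lies in $\mathcal O$.

Call an open invariant set an **integrable tube** if it is homeomorphic to $\mathbb T^2\times\text{disc}$ and:

- its fibres are invariant $C^1$ Lagrangian tori;
- on each torus the flow is bi-Lipschitz conjugate to a linear flow;
- the frequency vector $\nu=(\nu_1,\nu_2)$ is locally Lipschitz, and is bi-Lipschitz on a transversal disc that meets each torus once.

Thus $\nu_1,\nu_2$ are independent Lipschitz integrals on the tube, and $H$ is a function of them.

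**Theorem.** *The points of $\mathcal O$ that lie in no integrable tube form a meagre set, that is, a countable union of nowhere dense sets.*

**Corollary 1.** *If $H$ has no invariant 2-torus filled with periodic orbits, then $\mathcal O$ is meagre.*

Indeed, $\nu$ has open image on a tube, so it takes rational values. The hypothesis holds for generic $H$, since generically all but countably many closed orbits are nondegenerate on their energy level [10].

**Corollary 2.** *Let $H$ generate the geodesic flow of a closed surface, or let $H=\frac12|p|^2+\Phi(q)$ on $\mathbb R^4$, with $\Phi$ a positive definite homogeneous polynomial of degree $k>2$. Then, outside the integrable tubes and a meagre set, $\liminf\mathrm{SALI}(t)=0$ for almost every pair of deviation vectors.*

*Proof.* On the levels $H>0$, (O1) holds. Put $Z=(0,p)$ and $\kappa=1$ in the first case, and $Z=(q,kp/2)$ and $\kappa=k/2-1$ in the second. Differentiating the scaling symmetry gives $M_tZ=Z(\varphi^tx)+\kappa tX(\varphi^tx)$. So (O3) holds too, and the Theorem applies. ∎

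This covers the model of [2] with its quadratic term set to zero, $\Phi=A(x^6+y^6)+B(x^4y^2+x^2y^4)$, for all $A>0$ and $B>-A$.

The proof of the Theorem has three parts. Section 3 recovers the tangent planes of the tori, Section 4 integrates them, and Section 5 shows that the leaves close up.

## 3. The behavior of the deviation vectors

If $\sigma_2/\sigma_1\to0$ along a sequence of times, then a subsequence of $M_t^*M_t/\sigma_1^2$ converges to a projection of rank one. Along it, the SALI tends to zero for all $v_1,v_2$ outside the kernel. Hence (O2) implies that $\sigma_2/\sigma_1$ is bounded below.

Exhaust $\{dH\ne0\}$ by compact sets $\mathcal K_j$. Then $\mathcal O$ is covered by the closed sets
$$
F_j=\{x:\ \varphi^tx\in\mathcal K_j,\ \ \sigma_1\le j\sigma_2,\ \ \sigma_1\ge t/j\ \text{ for all }t\ge0\}.
$$
Their boundaries are nowhere dense. So it suffices to show that **tubes are dense in $V=\operatorname{int}F_j$**.

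By Poincaré recurrence, almost every point of $V$ is recurrent, also with respect to the Liouville measure of each energy level. It follows that $U=\bigcup_{t\in\mathbb R}\varphi^tV$ lies in $\mathcal K_j$, and that $\bigcup_{t\ge0}\varphi^tV$ is dense in $U$. Below, $c$ and $C$ are positive constants, and $a\asymp b$ means $cb\le a\le Cb$.

**Lemma 1.** *There is a continuous invariant Lagrangian plane field $E\ni X$ on $U$ with the following properties, where $|v|_\perp=\operatorname{dist}(v,E)$.*

*(a) On $U$, for all $t\in\mathbb R$, all $e\in E$ and all $v$,*
$$
|M_te|\asymp|e|,\qquad |M_tv|_\perp\asymp|v|_\perp,\qquad |M_tv|\le C(|v|+|t|\,|v|_\perp).
$$

*(b) On $V$, for $t\ge0$, we have $|M_tv|\ge ct|v|_\perp-C|v|$.*

*Proof.* Let $x\in V$ and let $t$ be large. The two contracted singular directions of $M_t$ span a Lagrangian plane $E_t$, and
$$
\sigma_2\operatorname{dist}(v,E_t)\le|M_tv|\le\sigma_1\operatorname{dist}(v,E_t)+|v|/\sigma_2. \tag{1}
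$$
Since $D\varphi^s$ is bounded for $|s|\le1$, this gives $\operatorname{dist}(E_t,E_{t+s})\le C\sigma_1^{-2}\le Ct^{-2}$. So $E_t$ converges uniformly to a continuous Lagrangian field $E$, with error $O(1/t)$.

We have $|M_tX|=|X(\varphi^tx)|\asymp1$, so (1) gives $\rho_t:=\operatorname{dist}(X,E_t)\asymp1/\sigma_1$. Therefore $|\rho_{t+1}-\rho_t|\le C\rho_t\rho_{t+1}$. Thus $1/\rho_t$ grows at most linearly, and $\sigma_1\asymp\sigma_2\asymp t$.

Now (1) yields (b), and also the third estimate of (a) for $x\in V$, $t\ge0$. In particular, $E(x)$ consists exactly of the vectors with bounded forward orbit. So $E$ contains $X$, is invariant, and extends continuously to $U$.

Next let $x\in V$ be recurrent, with $\varphi^{t_n}x\to x$. Pass to a subsequence along which $M_{t_n}/t_n\to A$; a similar limit is used in [8]. For $s\ge0$,
$$
|M_sAv|=\lim_n|M_{s+t_n}v|/t_n\asymp|v|_\perp .
$$
Hence $A$ has rank two and range $E(x)$, and $|M_se|\asymp|e|$ on $E(x)$. By density and composition, this holds on $U$ for all times.

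The second estimate of (a) follows from $|v|_\perp=\max\{\omega(v,e):e\in E,\ |e|=1\}$. For the third on all of $U$, decompose $M_nv$ along $E\oplus E^\perp$. Each unit of time adds a vector of length $O(|v|_\perp)$ to the $E$-component, and these vectors remain bounded afterwards. ∎

Fix any point of $V$. Around it choose Darboux coordinates $(q_1,q_2,p_1,p_2)$ in which $H=p_1+\text{const}$, $X=\partial_{q_1}$, and $E=\{dp=0\}$ at the origin. On a small chart,
$$
E=\operatorname{span}(\partial_{q_1},\ \partial_{q_2}+k\,\partial_{p_2}),
$$
where $k$ is continuous, small and independent of $q_1$. *Vertical* vectors, those with $dq(v)=0$, satisfy $|v|_\perp\asymp|v|$.

We use the following fact of John [11]. Suppose a $C^1$ map from a disc of radius $R$ to $\mathbb R^2$ has singular values in $[c,C]$. Then it has a $c^{-1}$-Lipschitz inverse branch on the disc of radius $cR$ about the image of the centre. This branch inverts the map on the concentric disc of radius $cR/C$.

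**Lemma 2.** *Let $z$ lie in the chart, $t_n\to\infty$ and $\varphi^{t_n}z\to z'\in U$. A subsequence of the maps*
$$
\Psi_n(\xi)=\varphi^{t_n}\bigl(z+(0,\xi/t_n)\bigr),\qquad \xi\in\mathbb R^2,
$$
*converges locally uniformly to a $C$-Lipschitz map $\Psi$. If $\Psi(\xi_0)\in U$, then*
$$
d(\Psi(\xi),\Psi(\xi'))\ge c|\xi-\xi'|
$$
*on some disc about $\xi_0$.*

*If $z'=z$ is near the origin, the disc about $0$ has a fixed radius $r$, and $q\circ\Psi$ has a Lipschitz inverse branch on the disc of radius $cr$ about $q(z)$.*

*Proof.* For large $n$, Lemma 1 gives
$$
|D\Psi_n\eta|\asymp|\eta|,\qquad |D\Psi_n\eta|_\perp\le C|\eta|/t_n.
$$
Near $\Psi(\xi_0)$ take coordinates in which the metric is nearly Euclidean and $E$ is nearly horizontal. For the last assertion, use the chart itself. Apply John's fact to the horizontal part of $\Psi_n$ and pass to the limit. ∎

## 4. The surfaces tangent to the deviation vectors

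### 4.1 Integrating the plane field

The field $E$ is only continuous, so uniqueness of its integral surfaces needs proof. Fix $\ell>0$ much smaller than $r$.

**Lemma 3.** *Fix $|p_1|<\ell$. Let $y_0\le y_1$ be solutions of $dp_2/dq_2=k$ on $[-\ell,\ell]$, bounded by $3\ell$. Then, for all $s,s'$,*
$$
y_1(s')-y_0(s')\ge c\,(y_1(s)-y_0(s)).
$$

*Proof.* By Fubini's theorem and continuity in $s$, we may assume that $z=(0,s,p_1,a)$ is recurrent for almost every $a$. For $a\in[y_0(s),y_1(s)]$, let $y^a$ be the largest solution between $y_0$ and $y_1$ with $y^a(s)=a$. The function $f(a)=y^a(s')$ is nondecreasing.

Take an interior value $a$ such that $f'(a)$ exists and $\varphi^{t_n}z\to z$. Join $z$ to $z_n=(0,s,p_1,a+r/t_n)$ by three arcs: along $y^a$ to $s'$, then vertically, then back along $y^{a+r/t_n}$.

The first and third arcs are tangent to $E$, so their images under $\varphi^{t_n}$ have length at most $C\ell$. The image of the second has length at most $Crf'(a)+o(1)$. Lemma 2 gives
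$$
cr\le C\ell+Crf'(a).
$$
Since $\ell\ll r$, we obtain $f'\ge c$ almost everywhere. Integrating in $a$ proves the claim. ∎

Maxima and minima of solutions are solutions, so Lemma 3 gives uniqueness. Solutions therefore depend continuously on the energy and on the initial value $u=p_2|_{q_2=0}$. At fixed energy, the dependence on $u$ is bi-Lipschitz.

The set $B=\{|q_1|,|q_2|,|p_1|,|u|<\ell\}$ is thus a foliation box, with *plaques* labelled by $(p_1,u)$. **From now on, $U$ denotes the orbit of $B$.** The boxes $\varphi^tB$, $t\in\mathbb Q$, define a foliation of $U$ by invariant $C^1$ surfaces tangent to $E$. Within each energy level, its holonomy maps are locally bi-Lipschitz. All holonomy germs come from countably many maps.

Call a leaf *complete* if it is complete in its induced metric. We will use the following principle.

> **(L)** Let $\Phi_n$ be equi-Lipschitz maps from an interval or a convex planar set into $U$, with $|D\Phi_n\eta|_\perp\le o(1)|\eta|$. If their values at one point converge to a point of a complete leaf $L$, then a subsequence converges to a Lipschitz map into $L$.

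Indeed, in any box a limit satisfies $dp_1=0$ and $dp_2=k\,dq_2$, so its label is locally constant. Completeness prevents it from leaving $L$.

**Lemma 4.** *For a residual set of energies, called good, almost every leaf in the energy level is complete, and almost every orbit is nonperiodic.*

*Proof.* Let $B'\subset B$ be given by $|q_1|,|q_2|<\ell/2$, and let $U'$ be its orbit. We first show that $B\setminus U'$ is null, by a version of Mautner's argument.

If not, it contains a recurrent point $z$ that is a density point of $B\setminus U'$ in the vertical plane through $z$. Apply Lemma 2 with $z'=z$. Near $0$ the map $\Psi$ is tangent to $E$, and $\ell\ll r$, so its image contains the plaque of $z$. Hence, for large $n$, $\Psi_n$ maps some fixed disc into $B'$. For $\xi$ in this disc, $z+(0,\xi/t_n)\in U'$. This contradicts density.

Periodic points are also null in $B$. Otherwise the fixed set of some smooth local return map to a section $q_1=\text{const}$ has a density point, where the derivative is the identity. At that point $M_T-\mathrm{Id}$ has range in $\mathbb RX$, where $T$ is the return time. Then $\sigma_2$ is bounded at the times $nT$, a contradiction.

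Both null sets are countable unions of compact sets. The measure of the energy slice of a compact set is upper semicontinuous in the energy. So the energies at which both slices are null form a $G_\delta$ set of full measure.

On such a level, Fubini's theorem shows that $U'$ is dense in almost every leaf. By Lemma 1(a), each point of $U'$ is the centre of a compact leaf ball of a fixed radius. A leaf with a dense set of such points is complete. ∎

### 4.2 Coordinates along and across the leaves

We may assume that the line bundle $E/\mathbb RX$ is oriented. If it is not orientable, we work on the orienting double cover until the end of Section 5.1, and let $B$ stand for the union of its two lifts. The flow, $\lambda$, the estimates and completeness all lift, and compact leaves project to compact leaves. Through $\omega$, the orientation co-orients the leaves within each energy level.

For positively oriented $e\in E$, put
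$$
\alpha(e)=\limsup_{t\to\infty}\frac{\langle M_te,X\rangle}{|X|^2},\qquad
\beta(e)=\limsup_{t\to\infty}\operatorname{dist}(M_te,\mathbb RX),
$$
with $X$ evaluated at the image point. These extend to flow-invariant Borel linear forms on $E$, with $\alpha(X)=1$ and $\beta(X)=0$. By Lemma 1(a), $|\alpha(e)|+|\beta(e)|\asymp|e|$.

On a plaque, $\alpha=dq_1+f_1\,dq_2$ and $\beta=f_2\,dq_2$, where $f_1,f_2$ do not depend on $q_1$. So $(\alpha,\beta)$ integrates to uniformly bi-Lipschitz *flat coordinates* $\zeta$ on the leaves, unique up to translation. Consequently **a complete leaf is $\mathbb R^2/\Lambda$, for a discrete subgroup $\Lambda$, and the flow on it is $\zeta\mapsto\zeta+(t,0)$.**

Suppose that the point $z'$ of Lemma 2 lies on a complete leaf. By (L), $\Psi$ maps into that leaf. Its lift $\tilde\Psi:\mathbb R^2\to\mathbb R^2$ is a local homeomorphism that locally expands distances by at least $c$. By path lifting it is a covering, hence a homeomorphism, and
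$$
|\tilde\Psi(\xi)-\tilde\Psi(\xi')|\asymp|\xi-\xi'|\qquad\text{for all }\xi,\xi'\in\mathbb R^2. \tag{2}
$$

**Lemma 5.** *On a good level there is a bi-Lipschitz change of label $I=I(u)$ after which all holonomy maps from $B$ to $B$ are translations.*

*Proof.* Let $g$ be such a holonomy map. For almost every $u$, the derivative $g'(u)$ exists and the plaque $u$ contains a recurrent point $z$ on a complete leaf $L$. Let $\varphi^{t_n}z\to z$, and let $\gamma$ be a leaf path from $z$ that realizes $g$.

Fix $R>0$. For $0\le s\le R$, continue $\gamma$ to a leaf path that starts at $z+(s/t_n)\partial_{p_2}$ and ends on a fixed vertical segment. Since the foliation is Lipschitz in the level, this family can be chosen with speed $O(1)$ along the paths and $O(1/t_n)$ in $s$.

By Lemma 1(a) and (L), the images of these rectangles under $\varphi^{t_n}$ have a limit in $L$. One side of the limit is $s\mapsto\Psi(0,s)$. The opposite side has length at most $Cg'(u)R$. The other two sides have lengths bounded by a constant $C_\gamma$ independent of $R$. Lift the rectangle to $\mathbb R^2$ and use (2):
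$$
cR\le 2C_\gamma+Cg'(u)R .
$$
Letting $R\to\infty$ gives $g'\ge c$ almost everywhere, with $c$ independent of $g$. The same argument for $g^{-1}$ gives $g'\le C$.

Now put $w(u)=\sup_g g'(u)$, over all holonomy germs at $u$. Then $w\asymp1$, and the chain rule gives $w(g(u))g'(u)=w(u)$ almost everywhere. Take $I=\int w\,du$. ∎

We transport $I$ by the flow to the other boxes. Since flow segments are leaf paths, $dI$ is a well-defined, closed, flow-invariant form on the level.

## 5. The closing of the leaves

### 5.1 A single energy level

**Proposition.** *On a good level, almost every leaf is a torus.*

*Proof.* Almost every $x\in B$ is recurrent, is nonperiodic, and lies on a complete leaf $L=\mathbb R^2/\Lambda$. We may also assume that, in each box of the countable atlas, every plaque of $L$ is a Lebesgue point of the map $I\mapsto(f_1,f_2)\in L^1(dq_2)$. Fix such an $x$, and normalize $I(x)=0$ and $\zeta(x)=0$.

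**Step 1: if $\Lambda\ne0$, then $L$ is a torus.**

Consider an essential loop in $L$. Its holonomy is a translation that fixes $0$, so the loop continues to loops in the nearby leaves of the level. Let $J(I)$ be the integral of $\lambda$ over these loops. As the leaves are Lagrangian, $J$ depends only on the homotopy class.

We claim that $J$ is strictly monotone near $0$. Since $x$ is nonperiodic, the corresponding element of $\Lambda$ has nonzero second component. The straight loop in this class therefore crosses the orbits monotonically, and smoothing it gives a $C^1$ loop transverse to $X$. Thicken this loop to an annulus in the level, transverse to $X$ and to the leaves. On the annulus $\omega$ is an area form, so Stokes' theorem proves the claim.

Now let $\gamma$ be an essential Lipschitz loop at $x$. Let $\varphi^{t_n}x\to x$, with labels $a_n\to0$. By Lemma 1(a) and (L), a subsequence of the loops $\varphi^{t_n}\gamma$ converges to a loop $\gamma'$ in $L$. For large $n$, the loop $\varphi^{t_n}\gamma$ is homotopic within its leaf to the continuation of $\gamma'$ with label $a_n$. In particular $\gamma'$ is essential. Its function $J$ satisfies
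$$
J(a_n)=\oint_{\varphi^{t_n}\gamma}\lambda=\oint_\gamma\lambda ,
$$
because the flow is Hamiltonian.

So $a_n$ is eventually constant, hence zero, and $x$ is recurrent in the topology of $L$. A nonperiodic linear flow on a cylinder has no recurrent point. Thus $\Lambda$ has rank two.

**Step 2: $\Lambda=0$ is impossible.**

Suppose that $L=\mathbb R^2$. We will find two returns of the orbit whose commutation contradicts (2).

Let $D\subset L$ be the closed disc of radius $R_*$ about $x$, where $R_*$ is large and is chosen below. As $D$ is simply connected, it has a product neighborhood $N$ in the level, made of plaques $N_I$ with $|I|\le\delta_0$. For small $\delta_0$, the projection $\pi:N\to D$ along nearly normal arcs has a Lipschitz constant independent of $R_*$.

Let $\tau(I)\in N_I$ parametrize the vertical segment through $x$. Let $\zeta_I$ be the flat coordinate on $N_I$ that vanishes at $\tau(I)$. The Lebesgue point condition gives
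$$
\frac1\delta\int_{-\delta}^{\delta}\sup_{N_I}|\zeta_I-\zeta_0\circ\pi|\,dI\longrightarrow0\qquad(\delta\to0). \tag{3}
$$

*Returns.* For a fixed small $\varepsilon$, the section
$$
S_\delta=\{q_1=q_1(x),\ |q_2-q_2(x)|\le\varepsilon,\ |I|\le\delta\}\subset B
$$
has area at least $c\delta$. The level has finite volume in $U$, so some $y\in S_\delta$ returns to $S_\delta$ at a time $0<t\le C_0/\delta$. These times tend to infinity as $\delta\to0$, because no orbit in the plane $L$ meets $S_0$ twice.

Join $y$ to $x$ by a plaque path and a vertical segment. By Lemma 1(a), the image of this path under $\varphi^t$ has length at most $C(\varepsilon+\delta+t\delta)$, which is bounded. Along it, $I$ varies by at most $\delta$. Hence there is a constant $R$, independent of $R_*$, such that for small $\delta$
$$
\varphi^tx\in N,\qquad |\pi(\varphi^tx)|\le R,\qquad |I(\varphi^tx)|\le2\delta .
$$

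Let $T(\delta)$ be the first time $t\ge2R$ at which $\varphi^tx\in N$, $|\pi(\varphi^tx)|\le R$ and $|I(\varphi^tx)|\le\delta$. We have shown that $T(\delta)\le2C_0/\delta$ for small $\delta$. The label at such a time is nonzero, since $\varphi^tx=(t,0)$ in $L$. By compactness, $T(\delta)\to\infty$ as $\delta\to0$.

Fix a large constant $K$. Let $m=T(\delta)$, with label $a$, and let $n=T(|a|/K)$, with label $b$. Then
$$
m\le n,\qquad 0<|b|\le|a|/K,\qquad n|a|\le2C_0K. \tag{4}
$$

*Commutation.* Put $R_1=1+2C_0K$, and choose $R_*$ much larger than $R+R_1$. For $|I|\le R_1/n$, the points $\varphi^n\tau(I)$ and $\varphi^m\tau(I)$ lie in $N$. By invariance of $dI$, their labels are $I+b$ and $I+a$. Define
$$
F(I)=\zeta_{I+b}(\varphi^n\tau(I)),\qquad G(I)=\zeta_{I+a}(\varphi^m\tau(I)).
$$
The flow preserves the flat displacement of a leaf path, and it distorts the length boundedly. So for $|I|\le1/n$ we can compute the flat coordinate of $\varphi^{m+n}\tau(I)\in N$ in both orders. This gives
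$$
F(I)+G(I+b)=G(I)+F(I+a). \tag{5}
$$

*The limit.* Let $\delta\to0$ along a subsequence. By (L), the curves $\xi\mapsto\varphi^n\tau(\xi/n)$ and $\xi\mapsto\varphi^m\tau(\xi/n)$, for $|\xi|\le R_1$, converge uniformly to curves $F_0$ and $G_0$ in $L=\mathbb R^2$. By (3), $F(\xi/n)\to F_0$ and $G(\xi/n)\to G_0$ in $L^1$.

Since $m\le n$, the curve $G_0$ is $C$-Lipschitz. The curve $F_0$ is Lipschitz too, and (2) with Lemma 5 gives
$$
|F_0(\xi)-F_0(\xi')|\ge c|\xi-\xi'|.
$$
These constants do not depend on $K$ or $R_*$.

By (4), we may assume that $na\to\kappa$, $nb\to\kappa'$ and $b/a\to\varrho$, with $|\varrho|\le1/K$. Write $\Delta_\kappa f(\xi)=(f(\xi+\kappa)-f(\xi))/\kappa$, and $\Delta_0f=f'$. In (5), set $I=\xi/n$, divide by $na$, and integrate against a test function. Moving the difference quotients onto the test function, we can pass to the limit:
$$
\Delta_\kappa F_0=\varrho\,\Delta_{\kappa'}G_0\qquad\text{almost everywhere on }(-1,1).
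$$
The left side has norm at least $c$, and the right side has norm at most $C/K$. For $K>C/c$ this is a contradiction. ∎

### 5.2 Proof of the Theorem

On a good level, Lemma 5 shows that each torus of the Proposition has trivial holonomy within the level. By Reeb's stability theorem, the nearby leaves of that level are compact. So the compact leaves contain a nonempty open set of labels $u$.

We next obtain trivial holonomy in the energy direction too, by the argument of [12]. A label $(p_1,u)$ with nontrivial holonomy lies on the boundary of the fixed set of one of countably many local homeomorphisms. Such labels form a meagre set. By the Kuratowski–Ulam theorem, its slice is meagre for a residual set of energies.

Choose a good energy in this residual set. It carries a compact leaf $L$ that meets $B$ and has trivial holonomy in $U$. Reeb's theorem now gives a neighborhood $L\times\text{disc}$ filled with compact leaves. Trivial holonomy also makes $E/\mathbb RX$ orientable there. By Section 4.2, each of these leaves is a torus, on which the flow is bi-Lipschitz conjugate to a linear one.

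It remains to treat the frequencies. After shrinking the neighborhood, choose a smooth map $\vartheta$ from it to $\mathbb T^2$ that restricts to a diffeomorphism on each leaf. The functions
$$
\nu_t(y)=\frac1t\int_0^td\vartheta\bigl(X(\varphi^sy)\bigr)\,ds
$$
converge pointwise to the frequency vector $\nu$, and
$$
d\nu_t(v)=\frac{d\vartheta(M_tv)-d\vartheta(v)}{t}.
$$
By Lemma 1(a), these derivatives are uniformly bounded, so $\nu$ is locally Lipschitz.

For vertical $v$ in $B$ and large $t$, the vector $M_tv$ has length $\asymp t|v|$ and lies within $C|v|$ of $E$. Hence, on a vertical disc, $d\nu_t$ has singular values in a fixed interval $[c,C]$. By John's fact, the $\nu_t$ are uniformly bi-Lipschitz on a smaller disc, and so is their limit $\nu$.

We have found an integrable tube that meets $B$. Since $B$ is an arbitrarily small box about an arbitrary point of $V$, tubes are dense in $V$. ∎

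## 6. The limits of the converse

**Category cannot be replaced by measure.** Take a generic small perturbation of a nondegenerate integrable system. Its KAM tori have positive measure and lie in $\mathcal O$, by Section 2. Yet it has no integrable tube, by the argument for Corollary 1.

**Exactness cannot be dropped.** We suspend the classical skew shift. Fix an irrational $\mu$. Take the quotient of $\{(e,s,y,z)\in\mathbb R^4:e>0\}$ by the group generated by
$$
(s,y,z)\mapsto(s,y,z+1),\qquad (s,y+1,z+s),\qquad (s+1,y+\mu,z+\mu s).
$$
The symplectic form $\omega=de\wedge ds+dy\wedge(dz-y\,ds)$ descends to the quotient. So does the frame $\partial_e,\ \partial_y,\ X_0=\partial_s+y\partial_z,\ \partial_z$, which we declare orthonormal.

The Hamiltonian $H=e^2/2$ has compact energy levels, and its flow is $(e,\,s+te,\,y,\,z+tey)$. Its derivative fixes $X_0$ and $\partial_z$, while
$$
M_t\partial_e=\partial_e+tX_0,\qquad M_t\partial_y=\partial_y+te\,\partial_z .
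$$
So every point satisfies (O1)–(O3). However, the return map to $s=0$ is $(y,z)\mapsto(y-\mu,z+y)$ on $\mathbb T^2$, which is minimal [13]. Every orbit is dense in its energy level, so there is no invariant 2-torus and no continuous second integral. The leaves of $E$ are cylinders, and it is Step 1 of the Proposition that fails.

## 7. Conclusions

We have shown that the behavior described in [2] forces the structure that was assumed there. For two degrees of freedom, a nonvanishing SALI together with linear growth of deviation vectors, on a non-meagre set, implies an open family of invariant tori and a second integral. For geodesic flows and homogeneous potentials, the SALI alone implies this. In a generic system, the orbits with this behavior may have large measure, but they always form a meagre set.

Two questions remain open. One is whether a second integral still exists when (O3) is dropped for general $H$; this would have to include isochronous systems. The other is the analogue for $\mathrm{GALI}_N$ with $N\ge3$ degrees of freedom. Lemma 1 carries over, but Lemma 3 and the Proposition use that the leaves have codimension one in the energy level.
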